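\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{exa}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tg}{\tilde{\gamma}}
\newcommand{\ca}{\check{\alpha}}
\newcommand{\cb}{\check{\beta}}

\begin{document}

\title[Cells of double Bott--Samelson varieties]{A short proof of the cell decompositions of double Bott--Samelson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
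Mouquin decomposed the double Bott--Samelson variety $Z_{\bu,\bv}$ of a complex semisimple group into affine cells, with one decomposition for each shuffle of the words $\bu$ and $\bv$. He gave coordinates on the cells and showed that, for a positive subexpression, certain generalized minors are monomials in these coordinates. We give short proofs of these results. The decomposition is read off from a normal form, which comes from splitting $\PP^1$ into a line and a point. The monomial formula follows by evaluating one invariant in two charts. Up to explicit signs, it holds for every distinguished subexpression, and we invert it in closed form.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Introduction}
Fix a connected complex semisimple group $G$ with opposite Borel subgroups $B$, $B_-$ and Weyl group $W$. Deodhar \cite{D} cut the Schubert cells of $G/B$ into products of affine spaces and tori. Marsh and Rietsch \cite{MR} parametrized the pieces and expressed the parameters through generalized minors. Deodhar's pieces are the traces of affine cells in Bott--Samelson varieties (see \cite{Du,Ga,H}).

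Webster and Yakimov \cite{WY} found analogous pieces in $G/B\times G/B_-$. Mouquin \cite{M} showed that these are the traces of affine cells in a product of two Bott--Samelson varieties, for words that need not be reduced. He also compared the coordinates on his cells with generalized minors. The purpose of this article is to give simpler proofs of both results, with the same charts and in the same generality.

\subsection{The double Bott--Samelson variety and its cells}\label{setup}
Take words $\bu=(s_1,\dots,s_l)$ and $\bv=(s_{l+1},\dots,s_n)$ in the simple reflections, and shuffle them into one word $\delta=(\delta_1,\dots,\delta_n)$. Put $\epsilon_j=-1$ if the $j$-th letter comes from $\bu$, and $\epsilon_j=1$ if it comes from $\bv$. Write $\alpha_j$ for the simple root of $\delta_j$. Set $\bB=B\times B_-$ and
\[
P_j=\begin{cases}(B\cup B\delta_jB)\times B_-,&\epsilon_j=-1,\\
B\times(B_-\cup B_-\delta_jB_-),&\epsilon_j=1.\end{cases}
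\]
Let $Z$ be the quotient of $P_1\times\dots\times P_n$ by the action of $\bB^n$ given by
\begin{equation}\label{gauge}
a_j\longmapsto b_{j-1}^{-1}a_jb_j,\qquad b_0=e.
\end{equation}
The class of $a=(a_1,\dots,a_n)$ is written $[a]$. Separating the two components, and absorbing the factors equal to $B$ or $B_-$, identifies $Z$ with the \emph{double Bott--Samelson variety} $Z_{\bu,\bv}$. This is the product of the Bott--Samelson varieties of $(B,\bu)$ and $(B_-,\bv)$. Let $\cO\subset Z$ be the open set where no $a_j$ lies in $\bB$.

The group $G\times G$ acts on $G$ from the right by $y\cdot(p,q)=q^{-1}yp$, and the orbits of $\bB$ are the double cosets $B_-wB$. Put
\[
y_j(a)=e\cdot(a_1\cdots a_j)\in G .
\]
The substitution \eqref{gauge} replaces $y_j$ by $y_j\cdot b_j$, so the double coset of $y_j(a)$ depends only on $[a]$.

A \emph{subexpression} is a sequence $\gamma=(\gamma_1,\dots,\gamma_n)$ with $\gamma_j\in\{e,\delta_j\}$. Set $\gamma^0=e$, and let $\gamma^j$ be $\gamma^{j-1}\gamma_j$ if $\epsilon_j=-1$ and $\gamma_j\gamma^{j-1}$ if $\epsilon_j=1$. Define
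\begin{gather*}
C^\gamma=\{[a]\in Z\mid y_j(a)\in B_-\gamma^jB\text{ for all }j\},\\
I(\gamma)=\{j\mid\gamma_j=\delta_j\},\qquad
J(\gamma)=\{j\mid(\gamma^j)^{-\epsilon_j}\alpha_j<0\}.
\end{gather*}
Given $\gamma^{j-1}$, there are two \emph{candidates} for $\gamma^j$, one of which is $\gamma^{j-1}$. They give opposite roots $(\gamma^j)^{-\epsilon_j}\alpha_j$, and $j\in J(\gamma)$ means that $\gamma^j$ is the longer one. Call $\gamma$ \emph{distinguished} if $J(\gamma)\subset I(\gamma)$. Call it \emph{positive} if $\gamma^{j-1}$ is the shorter candidate at every step $j$, or equivalently if $J(\gamma)=I(\gamma)$.

\subsection{Statement of results}
The maps $u_\gamma\colon\C^n\to Z$ of \cite{M} are recalled in Definition \ref{charts}. For $w\in W$, put $A_w=\{[a]\mid y_n(a)\in B_-wB\}$. We write $\ell$ for the length function and $*$ for the Demazure product on $W$.

\begin{mainthm}[{\cite[Section 3]{M}}]\label{A}
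\leavevmode
\begin{enumerate}
\item Each $u_\gamma$ is an isomorphism onto an open set $\cO^\gamma\subset Z$, and $\cO^\delta=\cO$. One has $Z=\bigsqcup_\gamma C^\gamma$ and
\[
C^\gamma=\{u_\gamma(\xi)\mid\xi_j=0\text{ for }j\in J(\gamma)\}\cong\C^{n-|J(\gamma)|}.
\]
\item A point $u_\gamma(\xi)$ lies in $\cO$ exactly when $\xi_j\ne0$ for all $j\notin I(\gamma)$. Hence $C^\gamma$ meets $\cO$ exactly when $\gamma$ is distinguished, and then
\[
C^\gamma\cap\cO\cong\C^{|I(\gamma)\setminus J(\gamma)|}\times(\C^*)^{n-|I(\gamma)|}.
\]
\item $A_w$ is nonempty exactly when $w\le s_n*\dots*s_{l+1}*s_1*\dots*s_l$. In that case it is smooth and irreducible of codimension $\ell(w)$, there is a unique positive $\gamma$ with $\gamma^n=w$, and for this $\gamma$
\[
C^\gamma=\cO^\gamma\cap A_w=\cO^\gamma\cap\overline{A_w}.
\]
\end{enumerate}
\end{mainthm}

For the second theorem $G$ is simply connected, and $\lambda_j$ is the fundamental weight of $\alpha_j$. The minors $\psi_{\gamma,j}\in\C[\cO]$ of \cite{M} are recalled in Definition \ref{psi}. Let $\bu_{(k,j]}$ be the product, in increasing order, of the $\delta_i$ with $k<i\le j$ and $\epsilon_i=-1$. Define $\bv_{(k,j]}$ in the same way with $\epsilon_i=1$.

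\begin{mainthm}\label{B}
Let $\gamma$ be distinguished.
\begin{enumerate}
\item For each $j\notin I(\gamma)$ there is a sign $\kappa_j$, equal to $1$ if $\gamma$ is positive, such that at every point $u_\gamma(\xi)$ of $C^\gamma\cap\cO$
\[
\psi_{\gamma,j}=\kappa_j\prod_{k\le j,\ k\notin I(\gamma)}\xi_k^{-m_{j,k}},
\]
where
\[
m_{j,k}=\begin{cases}
(\bu_{(k,j]}\lambda_j,\ \ca_k),&\epsilon_j=-1,\ \epsilon_k=-1,\\
(\bv_{(k,j]}\gamma^j\lambda_j,\ \ca_k),&\epsilon_j=-1,\ \epsilon_k=1,\\
(\bu_{(k,j]}(\gamma^j)^{-1}\lambda_j,\ \ca_k),&\epsilon_j=1,\ \epsilon_k=-1,\\
(\bv_{(k,j]}\lambda_j,\ \ca_k),&\epsilon_j=1,\ \epsilon_k=1.
\end{cases}
\]
\item The subset $C^\gamma\cap\cO$ of $\cO$ is defined by
\begin{equation}\label{conditions}
\psi_{\gamma,j}=0\ \text{ for }j\in J(\gamma),\qquad
\psi_{\gamma,j}\ne0\ \text{ for }j\notin I(\gamma).
\end{equation}
The functions $\psi_{\gamma,j}$ with $j\notin J(\gamma)$ map it isomorphically onto $\C^{|I(\gamma)\setminus J(\gamma)|}\times(\C^*)^{n-|I(\gamma)|}$.
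\end{enumerate}
\end{mainthm}

Theorem \ref{B} is proved in \cite[Section 4]{M}, with part (1) restricted to positive $\gamma$. In Proposition \ref{inverse} we also invert the monomial map. For that inverse, \cite{M} gives a recursion, and quotes a closed formula when $\bv$ is empty.

\subsection{Comparison with earlier proofs}
The proofs in \cite{MR,WY,M} climb a tower of fibrations and work out, case by case, how the double cosets meet each fibre. For a single word one can use the Bia{\l}ynicki-Birula theorem instead \cite{Du,H}, but the cells $C^\gamma$ are not in general of that kind (Example \ref{P1P1}). Two observations shorten the argument.

The first is that only the easy inclusions need proof. The coordinate subspaces in Theorem \ref{A}(1) cover $Z$, and the sets $C^\gamma$ which contain them are disjoint. This forces equality. It removes the multiplication rules for double cosets \cite[\S3.3]{M} and the induction for the reverse inclusion \cite[\S3.4]{M}. The same principle removes the three-case induction showing that \eqref{conditions} is sufficient \cite[\S4.2]{M}.

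The second is that the change of charts need not be computed. In \cite[\S4.3]{M} the elements of $\bB$ relating two charts are pushed through the word one letter at a time. A related recursion for torus-valued functions on double braid varieties appears in \cite[\S2.5]{GLS}. We write down an expression \eqref{tau} in which these elements cancel, and evaluate it in both charts.

The other ingredients are known, and are reproved below. Normalizing a word from left to right is classical; see \cite[\S5]{MR} and \cite{PRS}. The cancellation in Lemma \ref{step}(2) and the triangular system in \S\ref{equations} are from \cite{M}. Lemma \ref{weights} is a standard weight argument; compare \cite[\S6]{WY}. Theorem \ref{A}(3) uses Richardson's transversality argument \cite{R}, as do \cite{WY,M}, together with a two-sided form of the count in \cite[Lemma 1.1]{H}. No result of \cite{M} or \cite{WY} is assumed.

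\section{Lie theory background}

This section collects the facts about $SL_2$ and the Bruhat decomposition that we use. A general reference is \cite[Chapter 8]{S}.

\subsection{Notation}
Let $H=B\cap B_-$, let $N\subset B$ and $N_-\subset B_-$ be the unipotent radicals, and put $\bH=H\times H$, $\bN=N\times N_-$. For each simple root $\alpha$, fix a root homomorphism $SL_2\to G$. Denote by $x_\alpha(\xi)$, $x_{-\alpha}(\xi)$, $\bar s_\alpha$, $\ca(\xi)$ the images of
\[
\begin{pmatrix}1&\xi\\0&1\end{pmatrix},\quad
\begin{pmatrix}1&0\\\xi&1\end{pmatrix},\quad
\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
\begin{pmatrix}\xi&0\\0&\xi^{-1}\end{pmatrix}.
\]
For $w\in W$, the product $\bar w$ of the $\bar s_\alpha$ along a reduced word does not depend on the word. Since $\bar s_\alpha^2=\ca(-1)$, the map $w\mapsto\bar w$ is multiplicative modulo $H_2=\{h\in H\mid h^2=e\}$. We write $t^\lambda$ for the value of a character $\lambda$ at $t$, so that $(\bar w^{-1}t\bar w)^\lambda=t^{w\lambda}$. The pairing of characters with cocharacters is $(\ ,\ )$.

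With $B_+=B$, the curves $(B_\pm\cup B_\pm s_\alpha B_\pm)/B_\pm$ are projective lines. They have homogeneous coordinates in which
\begin{equation}\label{line}
x_{\mp\alpha}(\xi)B_\pm=[1:\xi],\qquad
x_{\pm\alpha}(\xi)\bar s_\alpha^{\pm1}B_\pm=[\xi:1].
\end{equation}
Multiplication of $2\times2$ matrices gives, for $\xi\ne0$,
\begin{equation}\label{sl2}
x_{\mp\alpha}(\xi)=x_{\pm\alpha}(\xi^{-1})\,\bar s_\alpha^{\pm1}\,\ca(\xi)^{\pm1}\,x_{\pm\alpha}(\xi^{-1}).
\end{equation}

\subsection{Bruhat normal forms}
By the Bruhat decomposition, for $y\in G$ and $g\in G\times G$ there are unique elements $\mu(y)\in N_G(H)$ and $\nu(g)\in N_G(H)\times N_G(H)$ with
\[
y\in N_-\,\mu(y)\,N,\qquad g\in\bN\,\nu(g)\,\bN .
\]
On $\bB$, the map $\nu$ is the projection homomorphism to $\bH$. Since $\bH$ normalizes $\bN$, for $b,b'\in\bB$ we have
\begin{equation}\label{equiv}
\mu(y\cdot b)=\mu(y)\cdot\nu(b),\qquad \nu(bgb')=\nu(b)\nu(g)\nu(b').
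\end{equation}

\section{Affine charts and cell decompositions}

We recall the charts and prove Theorem \ref{A}. We then identify the pieces of \cite{WY}.

\subsection{Affine charts and coordinates}
For an element $r$ of a root subgroup, set $[r]_+=r$ and $[r]_-=e$ if the root is positive. Set $[r]_+=e$ and $[r]_-=r$ if it is negative.

\begin{defn}\label{charts}
Let $\gamma$ be a subexpression. Lift $\gamma^j$ to $\tg^j\in N_G(H)$ by setting $\tg^0=e$, and $\tg^j=\tg^{j-1}\bar\gamma_j$ or $\bar\gamma_j\tg^{j-1}$ according as $\epsilon_j=-1$ or $1$. With $m=\tg^{j-1}$ and $r=x_{\epsilon_j\gamma_j\alpha_j}(\xi_j)$, put
\[
u_{\gamma,j}(\xi_j)=\begin{cases}
\bigl(r\bar\gamma_j,\ [mrm^{-1}]_-\bigr),&\epsilon_j=-1,\\
\bigl([m^{-1}rm]_+,\ r\bar\gamma_j^{-1}\bigr),&\epsilon_j=1.
\end{cases}
\]
This element lies in $P_j$. Define $u_\gamma(\xi)=[u_{\gamma,1}(\xi_1),\dots,u_{\gamma,n}(\xi_n)]$.
\end{defn}

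The bracketed component does not affect the coset in $P_j/\bB\cong\PP^1$. By \eqref{line},
\begin{equation}\label{coset}
u_{\gamma,j}(\xi_j)\bB=\begin{cases}[1:\xi_j],&\gamma_j=e,\\ [\xi_j:1],&\gamma_j=\delta_j,\end{cases}
\end{equation}
and the trivial coset is $[1:0]$.

\subsection{The subvarieties $C^\gamma$}
Both $u_{\gamma,j}$ and the condition $j\in J(\gamma)$ depend only on $\gamma_1,\dots,\gamma_j$. Given $\gamma_1,\dots,\gamma_{j-1}$, call the pair $(\gamma_j,\xi_j)$ \emph{admissible} if $j\notin J(\gamma)$ or $\xi_j=0$.

\begin{lem}\label{step}
Fix $\gamma_1,\dots,\gamma_{j-1}$.
\begin{enumerate}
\item Every coset in $P_j/\bB$ contains $u_{\gamma,j}(\xi_j)$ for some admissible pair.
\item For every admissible pair, $\tg^{j-1}\cdot u_{\gamma,j}(\xi_j)=\tg^j$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Exactly one choice of $\gamma_j$ puts $j$ in $J(\gamma)$. So the admissible pairs give all of one chart in \eqref{coset} and the origin of the other. Together these fill $\PP^1$.

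(2) The bracketed element lies in the subgroup of the root $\epsilon_j(\gamma^j)^{-\epsilon_j}\alpha_j$. For an admissible pair, either this root has sign $\epsilon_j$ or the element is trivial. Hence the bracket may be erased. The claim then reads $(mrm^{-1})^{-1}mr\bar\gamma_j=m\bar\gamma_j$ if $\epsilon_j=-1$, and $(r\bar\gamma_j^{-1})^{-1}m(m^{-1}rm)=\bar\gamma_jm$ if $\epsilon_j=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}, parts (1) and (2)]
Let $Z_j$ be the variety built from the first $j$ letters. It is a $P_j/\bB$-bundle over $Z_{j-1}$, and a regular choice of representatives over an open set of $Z_{j-1}$ trivializes it there. By \eqref{coset} and induction on $j$, each $u_\gamma$ is therefore an open embedding, and $u_\delta$ has image $\cO$.

Let $E^\gamma=\{u_\gamma(\xi)\mid\xi_j=0\text{ for }j\in J(\gamma)\}$, and take any $[a]\in Z$. For $j=1,\dots,n$ in turn, use Lemma \ref{step}(1) to write $a_j=u_{\gamma,j}(\xi_j)b$ with $(\gamma_j,\xi_j)$ admissible and $b\in\bB$. Then move $b$ into $a_{j+1}$, or discard it if $j=n$. This does not change $[a]$, so the sets $E^\gamma$ cover $Z$.

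For a representative made of admissible pairs, Lemma \ref{step}(2) gives
\begin{equation}\label{flat}
y_j\bigl(u_{\gamma,1}(\xi_1),\dots,u_{\gamma,n}(\xi_n)\bigr)=\tg^j\qquad\text{for all }j.
\end{equation}
Thus $E^\gamma\subset C^\gamma$. The $C^\gamma$ are pairwise disjoint, because $\gamma^1,\dots,\gamma^n$ determine $\gamma$. Hence $E^\gamma=C^\gamma$, and these sets partition $Z$.

Finally, \eqref{coset} shows that $u_{\gamma,j}(\xi_j)\in\bB$ exactly when $\gamma_j=e$ and $\xi_j=0$. This gives (2).
\end{proof}

\begin{exa}\label{P1P1}
Let $G=SL_2$, $\delta=(s,s)$ and $\epsilon=(-1,1)$. Identify $Z$ with $\PP^1\times\PP^1$ by sending $(gB,hB_-)$ to the lines $L=\C ge_1$ and $L'=\C he_2$. The four cells record whether $L=\C e_2$ and whether $L'=L$. The closure of $C^{(e,s)}$ is the diagonal. By contrast, the Bia{\l}ynicki-Birula cells of a $\C^*$-action on $\PP^1\times\PP^1$ are products.
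\end{exa}

\subsection{The open cell of $A_w$}

\begin{proof}[Proof of Theorem \ref{A}, part (3)]
By part (1), $A_w$ is the union of the nonempty cells $C^\gamma$ with $\gamma^n=w$. The elements $\gamma^n$ are the products of the subwords of $(s_n,\dots,s_{l+1},s_1,\dots,s_l)$. For any word, the products of its subwords are exactly the elements below its Demazure product (see \cite[Lemma 3.4]{KM}). This gives the criterion for $A_w\ne\emptyset$, which we now assume.

Consider the $\bB$-equivariant map
\[
\theta\colon Z\to(G\times G)/\bB,\qquad [a]\mapsto a_1\cdots a_n\bB .
\]
Then $A_w$ is the preimage of an orbit of the diagonal subgroup, and this orbit has codimension $\ell(w)$. The Lie algebras of $\bB$ and of the diagonal span that of $G\times G$, so $\theta$ is transverse to the orbit. Hence $A_w$ is smooth of pure codimension $\ell(w)$.

Put $d_j=1$ if $\gamma^{j-1}$ is the longer candidate at step $j$, and $d_j=0$ otherwise. Then $\ell(\gamma^j)-\ell(\gamma^{j-1})+d_j$ is $1$ for $j\in J(\gamma)$ and $0$ otherwise. Summing over $j$,
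\[
\operatorname{codim}C^\gamma=|J(\gamma)|=\ell(\gamma^n)+d_1+\dots+d_n .
\]
So a cell of $A_w$ has codimension $\ell(w)$ only if $\gamma$ is positive. There is at most one positive $\gamma$ with $\gamma^n=w$, since $\gamma^{j-1}$ must be the shorter of $\gamma^j$ and $\gamma^j\delta_j$ (or $\delta_j\gamma^j$, if $\epsilon_j=1$). By purity this $\gamma$ exists and $C^\gamma$ is dense in $A_w$. Thus $A_w$ is irreducible. As $C^\gamma$ is closed in $\cO^\gamma$, we get
\[
C^\gamma\subset\cO^\gamma\cap A_w\subset\cO^\gamma\cap\overline{A_w}=\cO^\gamma\cap\overline{C^\gamma}=C^\gamma.\qedhere
\]
\end{proof}

\subsection{Relation to the pieces of Webster and Yakimov}
For reduced $\bu$ and $\bv$, the map $\theta$ identifies $\cO$ with a product of two Schubert cells. The pieces of \cite[\S5]{WY} are defined by prescribing the relative positions of the intermediate pairs of flags $a_1\cdots a_j\bB$. So they are the sets $\theta(C^\gamma\cap\cO)$.

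To recover their parametrization, put $c_j=u_{\gamma,1}(0)\cdots u_{\gamma,j}(0)$ and let $u_\gamma(\xi)\in C^\gamma$. By Lemma \ref{step}(2), the element $c_{j-1}u_{\gamma,j}(\xi_j)c_j^{-1}$ fixes $e\in G$, so it has the form $(r_j,r_j)$. Here $r_j$ is the conjugate of $x_{\epsilon_j\alpha_j}(\pm\xi_j)$ by the first component of $c_j$ if $\epsilon_j=-1$, and by the second if $\epsilon_j=1$. Therefore $\theta(u_\gamma(\xi))$ is the translate of $c_n\bB$ by the diagonal action of $r_1\cdots r_n$. Up to the signs of the parameters, this is the parametrization of \cite[Theorem 5.2]{WY}.

\section{Regular functions on $\cO$ defined by minors}

In this section $G$ is simply connected. We construct an invariant of the points of $Z$, deduce Theorem \ref{B} from it, and invert the resulting monomial map.

\subsection{Generalized minors}
Let $\alpha$ be a simple root with fundamental weight $\lambda$. Let $v$ be a highest weight vector in the irreducible module of highest weight $\lambda$. The principal minor $\Delta_\lambda(g)$ is the coefficient of $v$ in the weight decomposition of $gv$. It is invariant under transposition, the anti-automorphism of $G$ that fixes $H$ pointwise, exchanges $N$ with $N_-$, and induces inversion on $W$ (see \cite[\S2]{FZ}).

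Under the $SL_2$ attached to $\alpha$, the weight spaces of $\lambda$ and $\lambda-\alpha$ form the standard module, and the other weight spaces form an invariant complement. Hence
\begin{equation}\label{affine}
\begin{aligned}
\Delta_\lambda(g\,x_\alpha(z)\bar s_\alpha)&=z\Delta_\lambda(g)+\Delta_\lambda(g\bar s_\alpha),\\
\Delta_\lambda(x_\alpha(z)\bar s_\alpha\,g)&=z\Delta_\lambda(g)+\Delta_\lambda(\bar s_\alpha g).
\end{aligned}
\end{equation}

\begin{lem}\label{weights}
Let $\dot w\in N_G(H)$ represent $w\in W$, and let $y\in B_-w'B$.
\begin{enumerate}
\item If $w'=w$, then $\Delta_\lambda(\dot w^{-1}y)=(\dot w^{-1}\mu(y))^\lambda$ and $\Delta_\lambda(y\dot w^{-1})=(\mu(y)\dot w^{-1})^\lambda$. In particular both are nonzero.
\item If $w'=ws_\alpha>w$, then $\Delta_\lambda(\dot w^{-1}y)=0$. If $w'=s_\alpha w>w$, then $\Delta_\lambda(y\dot w^{-1})=0$.
\end{enumerate}
\end{lem}

\begin{proof}
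By transposition it suffices to treat $\Delta_\lambda(\dot w^{-1}y)$. This depends only on the component of $yv$ of weight $w\lambda$. Now $yv$ is the sum of $\mu(y)v$, which has weight $w'\lambda$, and of terms of lower weight. This gives (1). In (2), the weight $w\lambda=w'\lambda+w\alpha$ is higher than $w'\lambda$, so it does not occur.
\end{proof}

\begin{defn}\label{psi}
Write a point of $\cO$ as $u_\delta(z)$, and let $Y_j$ be the value of $y_j$ on the representative $(u_{\delta,1}(z_1),\dots,u_{\delta,n}(z_n))$, with $Y_0=e$. For a distinguished $\gamma$, put
\begin{align*}
g_j&=Y_{j-1}\,x_{\alpha_j}(z_j)\bar\delta_j,&
\psi_{\gamma,j}&=\Delta_{\lambda_j}\bigl(\overline{\gamma^{j-1}}^{\,-1}g_j\bigr)&&\text{if }\epsilon_j=-1,\\
g_j&=x_{\alpha_j}(z_j)\bar\delta_j\,Y_{j-1},&
\psi_{\gamma,j}&=\Delta_{\lambda_j}\bigl(g_j\,\overline{\gamma^{j-1}}^{\,-1}\bigr)&&\text{if }\epsilon_j=1.
\end{align*}
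\end{defn}

Since $(x_{-\alpha}(z)\bar s_\alpha^{-1})^{-1}=x_\alpha(z)\bar s_\alpha$, the element $g_j$ is $Y_j$ with the bracketed component of $u_{\delta,j}(z_j)$ left out, as in \cite[\S4.2]{M}. In particular $g_j\in N_-Y_jN$, so $\mu(g_j)=\mu(Y_j)$.

\subsection{An invariant}

\begin{lem}\label{invariant}
For each $j$, the element
\begin{equation}\label{tau}
\tau_j=\mu\bigl(y_j(a)\bigr)\cdot\bigl(\nu(a_1)\cdots\nu(a_j)\bigr)^{-1}\in N_G(H)
\end{equation}
depends only on the point $[a]\in Z$.
\end{lem}

\begin{proof}
By \eqref{equiv}, the substitution \eqref{gauge} turns $\mu(y_j)$ into $\mu(y_j)\cdot\nu(b_j)$, and it turns $\nu(a_1)\cdots\nu(a_j)$ into $\nu(a_1)\cdots\nu(a_j)\nu(b_j)$. The two changes cancel.
\end{proof}

Because $\nu$ is applied to each letter separately, the words need not be reduced.

\subsection{Factorization problem for a distinguished subexpression}
Fix a distinguished $\gamma$. We define elements $S_k\in N_G(H)\times N_G(H)$, cocharacters $\cb_k$ of $\bH$, and characters $\Lambda_k$ of $\bH$ by
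\begin{align*}
S_k&=(\bar\delta_k,e),&\cb_k&=(\ca_k,0),&\Lambda_k&=(\lambda_k,\,-\gamma^k\lambda_k)&&\text{if }\epsilon_k=-1,\\
S_k&=(e,\bar\delta_k^{-1}),&\cb_k&=(0,-\ca_k),&\Lambda_k&=((\gamma^k)^{-1}\lambda_k,\,-\lambda_k)&&\text{if }\epsilon_k=1.
\end{align*}
The $S_k$ act on characters through $W\times W$. In this notation the four cases of Theorem \ref{B} become one:
\begin{equation}\label{mjk}
m_{j,k}=(S_{k+1}\cdots S_j\Lambda_j,\ \cb_k).
\end{equation}

\begin{proof}[Proof of Theorem \ref{B}, part (1)]
Let $u_\gamma(\xi)=u_\delta(z)$ be a point of $C^\gamma\cap\cO$. Definition \ref{charts} and \eqref{sl2} give
\[
\nu(u_{\delta,k}(z_k))=S_k,\qquad
\nu(u_{\gamma,k}(\xi_k))=\begin{cases}S_k,&k\in I(\gamma),\\ S_k\cb_k(\xi_k),&k\notin I(\gamma).\end{cases}
\]
Moving the torus factors to the right, we can write the product of the $\nu(u_{\gamma,k}(\xi_k))$ over $k\le j$ as $S_1\cdots S_jT_j$. Here $T_j\in\bH$ satisfies, for every character $\Lambda$,
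\begin{equation}\label{T}
T_j^\Lambda=\prod_{k\le j,\ k\notin I(\gamma)}\xi_k^{(S_{k+1}\cdots S_j\Lambda,\ \cb_k)}.
\end{equation}
Now evaluate $\tau_j$ on the two representatives. By Lemma \ref{invariant} and \eqref{flat},
\[
\mu(Y_j)\cdot(S_1\cdots S_j)^{-1}=\tg^j\cdot(S_1\cdots S_jT_j)^{-1}.
\]
Writing $T_j=(t,t')$, this says
\[
\mu(g_j)=\mu(Y_j)=\tg^j\cdot T_j^{-1}=t'\,\tg^j\,t^{-1}.
\]
If $j\notin I(\gamma)$, then $\gamma^{j-1}=\gamma^j$, and Lemma \ref{weights}(1) gives
\begin{equation}\label{psiT}
\psi_{\gamma,j}=\kappa_jT_j^{-\Lambda_j},\qquad
\kappa_j=\begin{cases}
\bigl(\overline{\gamma^j}^{\,-1}\tg^j\bigr)^{\lambda_j},&\epsilon_j=-1,\\[2pt]
\bigl(\tg^j\,\overline{\gamma^j}^{\,-1}\bigr)^{\lambda_j},&\epsilon_j=1.
\end{cases}
\end{equation}
By \eqref{mjk} and \eqref{T}, this is the required monomial. We have $\kappa_j=\pm1$, because $\tg^j$ and $\overline{\gamma^j}$ agree modulo $H_2$. If $\gamma$ is positive, every letter it uses increases the length. Then $\tg^j=\overline{\gamma^j}$ and $\kappa_j=1$.
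\end{proof}

\subsection{Equations for $C^\gamma\cap\cO$}\label{equations}

\begin{proof}[Proof of Theorem \ref{B}, part (2)]
On $C^\gamma\cap\cO$ we have $g_j\in B_-\gamma^jB$. So \eqref{conditions} holds there, by Lemma \ref{weights} with $w=\gamma^{j-1}$ and $w'=\gamma^j$.

The sets $C^\gamma\cap\cO$, for distinguished $\gamma$, cover $\cO$. For the converse it is therefore enough to see that no point satisfies \eqref{conditions} for two different distinguished subexpressions $\gamma$ and $\eta$. Let $j$ be the first index at which they differ, say with $\gamma_j=e$. Then $j\notin I(\gamma)$, so $j\notin J(\gamma)$, and hence $j\in J(\eta)$. But $\psi_{\gamma,j}=\psi_{\eta,j}$, so the two conditions at $j$ contradict each other.

It remains to solve the equations $\psi_{\gamma,j}=\zeta_j$ for $1\le j\le n$, where $\zeta_j=0$ for $j\in J(\gamma)$ and $\zeta_j\ne0$ for $j\notin I(\gamma)$. By \eqref{affine}, $\psi_{\gamma,j}=M_jz_j+L_j$ with $M_j,L_j\in\C[z_1,\dots,z_{j-1}]$. Here $M_j$ is given by the formula for $\psi_{\gamma,j}$ with $Y_{j-1}$ in place of $g_j$. Suppose the first $j-1$ equations hold. Applying what we have just proved to the first $j-1$ letters gives $Y_{j-1}\in B_-\gamma^{j-1}B$, so $M_j\ne0$ by Lemma \ref{weights}(1). The equations thus have the unique solution $z_j=(\zeta_j-L_j)/M_j$, and it is regular in $\zeta$ by induction on $j$.
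\end{proof}

\subsection{The inverse monomial map}
Define operators $R_i$ on the characters of $\bH$ by
\[
R_i\Lambda=\begin{cases}S_i\Lambda,&i\in I(\gamma),\\ \Lambda-(\Lambda,\cb_i)\Lambda_i,&i\notin I(\gamma).\end{cases}
\]

\begin{pro}\label{inverse}
Let $\gamma$ be distinguished, and put $f_k=\kappa_k\psi_{\gamma,k}$ for $k\notin I(\gamma)$. For $j\notin I(\gamma)$, one has on $C^\gamma\cap\cO$
\[
\xi_j=f_j^{-1}\prod_{k<j,\ k\notin I(\gamma)}f_k^{(R_{k+1}\cdots R_{j-1}S_j\Lambda_j,\ \cb_k)}.
\]
\end{pro}

\begin{proof}
Set $T_0=e$. For $i\in I(\gamma)$, formula \eqref{T} gives $T_i^{-\Lambda}=T_{i-1}^{-R_i\Lambda}$. For $i\notin I(\gamma)$, it gives
\begin{equation}\label{rec}
T_i^\Lambda=\xi_i^{(\Lambda,\cb_i)}\,T_{i-1}^{S_i\Lambda}.
\end{equation}
In the latter case $(R_i\Lambda,\cb_i)=0$, because $(\Lambda_i,\cb_i)=1$. So $S_i$ fixes $R_i\Lambda$, and $T_i^{R_i\Lambda}=T_{i-1}^{R_i\Lambda}$. Together with $f_i=T_i^{-\Lambda_i}$ from \eqref{psiT}, this yields
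\[
T_i^{-\Lambda}=f_i^{(\Lambda,\cb_i)}\,T_{i-1}^{-R_i\Lambda}\qquad\text{for }i\notin I(\gamma).
\]
By \eqref{rec}, $\xi_j=f_j^{-1}T_{j-1}^{-S_j\Lambda_j}$. Now apply the two formulas for $T_i^{-\Lambda}$ with $i=j-1,\dots,1$.
\end{proof}

When $\bv$ is empty, only the first components of the characters matter. For positive $\gamma$ we then recover the formula quoted in \cite[\S4.4]{M}.

\begin{exa}
Let $G=SL_2$, $\delta=(s,s,s)$ and $\epsilon=(-1,1,-1)$. For $\gamma=(e,e,e)$, the three minors are
\[
\psi_{\gamma,1}=z_1,\qquad \psi_{\gamma,2}=z_1z_2-1,\qquad \psi_{\gamma,3}=(z_1z_2-1)(z_3-z_2)-z_2 .
\]
On $C^\gamma\cap\cO$ they equal $\xi_1^{-1}$, $(\xi_1\xi_2)^{-1}$ and $\xi_1(\xi_2\xi_3)^{-1}$. Proposition \ref{inverse} gives $\xi_3=\psi_{\gamma,1}^{-2}\psi_{\gamma,2}\psi_{\gamma,3}^{-1}$. The subexpression $\eta=(s,s,e)$ is distinguished but not positive. Here $\tilde\eta^3=\bar s^2=-1$ and $\psi_{\eta,3}=-\xi_3^{-1}$ on $C^\eta\cap\cO$, so the signs in Theorem \ref{B} do occur.
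\end{exa}

\begin{thebibliography}{99}

\bibitem{D} V. Deodhar, \emph{On some geometric aspects of Bruhat orderings. I. A finer decomposition of Bruhat cells}, Invent. Math. \textbf{79} (1985), 499--511.

\bibitem{Du} O. Dudas, \emph{Note on the Deodhar decomposition of a double Schubert cell}, arXiv:0807.2198.

\bibitem{FZ} S. Fomin and A. Zelevinsky, \emph{Double Bruhat cells and total positivity}, J. Amer. Math. Soc. \textbf{12} (1999), 335--380.

\bibitem{GLS} P. Galashin, T. Lam and M. Sherman-Bennett, \emph{Braid variety cluster structures, II: general type}, arXiv:2301.07268.

\bibitem{Ga} S. Gaussent, \emph{The fibre of the Bott--Samelson resolution}, arXiv:math/0103009.

\bibitem{H} M. H\"arterich, \emph{The $T$-equivariant cohomology of Bott--Samelson varieties}, arXiv:math/0412337.

\bibitem{KM} A. Knutson and E. Miller, \emph{Subword complexes in Coxeter groups}, Adv. Math. \textbf{184} (2004), 161--176.

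\bibitem{MR} B. Marsh and K. Rietsch, \emph{Parametrizations of flag varieties}, Represent. Theory \textbf{8} (2004), 212--242.

\bibitem{M} V. Mouquin, \emph{Cell decompositions of double Bott--Samelson varieties}, arXiv:1310.4642.

\bibitem{PRS} J. Parkinson, A. Ram and C. Schwer, \emph{Combinatorics in affine flag varieties}, arXiv:0801.0709.

\bibitem{R} R. W. Richardson, \emph{Intersections of double cosets in algebraic groups}, Indag. Math. (N.S.) \textbf{3} (1992), 69--77.

\bibitem{S} T. A. Springer, \emph{Linear algebraic groups}, 2nd ed., Birkh\"auser, 1998.

\bibitem{WY} B. Webster and M. Yakimov, \emph{A Deodhar-type stratification on the double flag variety}, arXiv:math/0607374.

\end{thebibliography}

\end{document}
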